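\documentclass[leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Almost sure first order transition\\ for the branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_\beta$ and $D_\infty$ be the limits of the additive and derivative martingales of a
branching random walk in the boundary case. Madaule proved, under a moment condition of order
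larger than one, that $W_\beta/(1-\beta)\to2D_\infty$ in probability as $\beta\uparrow1$.
We show that the convergence is almost sure, assuming only that the associated random walk has
finite variance and that $W_\beta$ is defined for some $\beta<1$. We also find the right
normalisation when the variance is infinite. Under Madaule's condition, we extend the almost
sure convergence to complex parameters, up to and including the boundary of the weak disorder
phase. For branching Brownian motion this proves two conjectures of Chen and Pain.
\end{abstract}

\section{Introduction}

A branching random walk on $\mathbb R$ starts from one particle $\emptyset$ placed at $0$. At each
step every particle is replaced, independently of the others, by a family of children, possibly
empty or infinite, whose displacements form a copy of a fixed point process. We write $|u|$ for the
generation of a particle $u$, $V(u)$ for its position, $\F_n$ for the $\sigma$-field generated by
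the first $n$ generations, and $\P^*$ for the law conditioned on survival. We always work in the
boundary case:
\begin{equation}\label{bc}
\E\Big(\sum_{|u|=1}1\Big)>1,\qquad \E\Big(\sum_{|u|=1}\ee^{-V(u)}\Big)=1,\qquad
\E\Big(\sum_{|u|=1}V(u)\ee^{-V(u)}\Big)=0 .
\end{equation}
Put $\sigma^2:=\E(\sum_{|u|=1}V(u)^2\ee^{-V(u)})\in(0,\infty]$ and
$\Phi(\beta):=\log\E(\sum_{|u|=1}\ee^{-\beta V(u)})$. When $\Phi(\beta)<\infty$, the additive martingale
\[
W_{\beta,n}:=\sum_{|u|=n}\ee^{-\beta V(u)-n\Phi(\beta)}
\]
has an almost sure limit $W_\beta$. To speak of $W_\beta$ as $\beta\uparrow1$ we must assume that
\begin{equation}\label{fin}
\Phi(\beta)<\infty\quad\text{for some }\beta<1 .
\end{equation}
By Biggins' theorem \cite{Big77,Lyo97}, $W_1=0$. For $\beta<1$ close to $1$, the same theorem gives
$W_\beta>0$ $\P^*$-a.s.\ if
\begin{equation}\label{llogl}
\E\big(W_{\beta,1}\log_+W_{\beta,1}\big)<\infty,
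\end{equation}
and $W_\beta=0$ a.s.\ otherwise. If $\sigma^2<\infty$, the derivative martingale
$D_n:=\sum_{|u|=n}V(u)\ee^{-V(u)}$ converges a.s.\ to a limit $D_\infty\ge0$ \cite{BK04}. The exact
condition for $D_\infty$ to be non-zero was found by A\"id\'ekon \cite{Aid13} and Chen \cite{Che15}.

Our subject is the way in which $W_\beta$ vanishes at the critical point. The first result on this
question was obtained under a hypothesis of the following form:
\begin{equation}\label{mom}
\E\Big[\Big(\sum_{|u|=1}\ee^{-\beta_0V(u)}\Big)^q\Big]<\infty
\quad\text{for some }q\in(1,2]\text{ and }\beta_0\in(1/q,1).
\end{equation}
It makes $\Phi$ finite on $[\beta_0,q\beta_0]$, so it implies (\ref{fin}) and $\sigma^2<\infty$.

\medskip\noindent{\bf Theorem A (Madaule \cite{Mad16}).} {\it Assume (\ref{bc}), and (\ref{mom}) with
$q=1+2\epsilon_0$ and $\beta_0>1-\epsilon_0$ for some $\epsilon_0\in(0,1/4)$. Then
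$W_\beta/(1-\beta)\to2D_\infty$ in probability as $\beta\uparrow1$.}

\medskip
Pain \cite{Pai18} studied the joint limit in $\beta$ and $n$, and noted that this hypothesis is
probably not optimal. Aru, Powell and Sep\'ulveda \cite{APS19} proved the analogue of Theorem A for
Liouville measures. Almost sure convergence was recently obtained for branching Brownian motion,
with the parameter allowed to be complex.

\medskip\noindent{\bf Theorem B (Chen and Pain \cite{CP26}).} {\it Consider a branching Brownian motion
normalised so that $\Phi(z)=(1-z)^2/2$, whose offspring number has a finite second moment. For every
$\theta<1$, almost surely, $W_z/(1-z)\to2D_\infty$ as $z\to1$ in the cone
$|\Im z|\le\theta(1-\Re z)$.}

\medskip
Chen and Pain also identified the $1$-stable fluctuations in this limit, a question we do not
address. Our first result gives almost sure convergence for every branching random walk for which
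the statement makes sense.

\begin{theorem}\label{main}
Assume (\ref{bc}), (\ref{fin}) and $\sigma^2<\infty$. There is $\beta_*<1$ such that, almost surely,
$W_{\beta,n}$ converges for all $\beta\in[\beta_*,1)$ simultaneously, and
\[
\lim_{\beta\uparrow1}\frac{W_\beta}{1-\beta}=2D_\infty .
\]
Moreover, for every $\delta>0$, almost surely,
$\displaystyle\lim_{\beta\uparrow1}\ \sup_{n\ge(1-\beta)^{-2-\delta}}
\Big|\frac{W_{\beta,n}}{1-\beta}-2D_\infty\Big|=0$.
\end{theorem}

No condition of $L\log L$ type is imposed. In particular the case $D_\infty=0$ is included.

The assumption $\sigma^2<\infty$ can be removed too, provided that the normalisation is changed. For
$u\ne\emptyset$, let $\nu(u)\ge1$ be the number of children of the parent of $u$ whose displacement
has the same integer part as that of $u$. Let $S_0=0$, and let $(S_n-S_{n-1},\nu_n)_{n\ge1}$ be
i.i.d.\ with law given by
\[
\E F(S_1,\nu_1)=\E\Big(\sum_{|u|=1}\ee^{-V(u)}F(V(u),\nu(u))\Big).
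\]
Let $h_0$ be the renewal function of the strict descending ladder heights of the centred walk $(S_n)$,
with $h_0(0)=1$ and $h_0=0$ on $(-\infty,0)$. We set
\[
\mu:=\E\int_0^{S_1^+}h_0(x)\,dx\in(0,\infty),\qquad
Z_\infty:=\lim_{n\to\infty}\sum_{|u|=n}h_0(V(u))\ee^{-V(u)} .
\]
We recall in Section \ref{sec:barrier} why this limit exists a.s., and why
$Z_\infty/\mu=2D_\infty/\sigma^2$ when $\sigma^2<\infty$.

\begin{theorem}\label{gen}
Assume (\ref{bc}) and (\ref{fin}).

(i) We have $Z_\infty>0$ $\P^*$-a.s.\ if
\begin{equation}\label{crit}
\E\big(h_0(\log\nu_1)\log\nu_1\big)<\infty,
\end{equation}
and $Z_\infty=0$ a.s.\ otherwise.

(ii) There is $\beta_*<1$ such that, almost surely, $W_{\beta,n}$ converges for all
$\beta\in[\beta_*,1)$ simultaneously. If (\ref{llogl}) holds for one value $\beta<1$, or if
(\ref{crit}) fails, then
\begin{equation}\label{geneq}
\lim_{\beta\uparrow1}\frac{W_\beta}{|\Phi'(\beta)|}=\frac{Z_\infty}{\mu}\qquad\text{a.s.}
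\end{equation}
\end{theorem}

In the case left out of (ii), each $W_\beta$ with $\beta$ close to $1$ is a.s.\ zero while
$Z_\infty$ is not, so (\ref{geneq}) is false. We show in the Appendix that this case does occur.
When $\sigma^2=\infty$ we have $|\Phi'(\beta)|/(1-\beta)\to\infty$, so the hypothesis $\sigma^2<\infty$
cannot be dropped from Theorem \ref{main}. For instance, if $\P(S_1<-x)$ is of order $x^{-\rho}$ with
$1<\rho<2$, then $|\Phi'(\beta)|$ is of order $(1-\beta)^{\rho-1}$. For $\sigma^2<\infty$, part (i) is
another form of the criterion of \cite{Aid13,Che15}. For walks attracted to a stable law, Boutaud and
Maillard \cite{BM20} constructed $Z_\infty$ and gave a sufficient condition for its positivity.

Our last theorem concerns complex parameters. Let $\varphi(z):=\E(\sum_{|u|=1}\ee^{-zV(u)})$ and
$W_{z,n}:=\varphi(z)^{-n}\sum_{|u|=n}\ee^{-zV(u)}$. Near $z=1$, the open set on which Biggins
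\cite{Big92} proved locally uniform convergence is $\{\Re z<1,\ |\varphi(z)|>1\}$. Kolesko and Meiners
\cite{KM17} proved convergence at each fixed point of its boundary, under moment conditions. We treat
the boundary, and the critical point, uniformly.

\begin{theorem}\label{cplx}
Assume (\ref{bc}) and (\ref{mom}), and let
$\Lambda:=\{z\in\mathbb C:\ \beta_0<\Re z\le1,\ |\varphi(z)|\ge1\}$. Almost surely, $W_{z,n}$ converges
uniformly on the compact subsets of $\Lambda$ to a continuous function $W_z$, and
\[
\lim_{z\to1,\ z\in\Lambda\setminus\{1\}}\frac{W_z}{1-z}=2D_\infty .
\]
\end{theorem}

For branching Brownian motion, the martingale is uniformly integrable exactly when $z$ belongs to
\[
\mathcal P:=\{|\Re z|\le\tfrac12,\ |z|^2<\tfrac12\}\cup\{\tfrac12<|\Re z|<1,\ |\Im z|\le1-|\Re z|\},
\]
see \cite{CP26}. The next statement proves Conjectures 1.4 and 1.10 of \cite{CP26}. In it, we use
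the version of $W_z$ given by the limit along integer times.

\begin{corollary}\label{bbm}
In the setting of Theorem B, almost surely, $z\mapsto W_z$ is well defined and continuous on
$\mathcal P$, and $W_z/(1-z)\to2D_\infty$ as $z\to1$ in $\mathcal P$.
\end{corollary}

All the proofs use the martingales killed at a barrier of Biggins and Kyprianou \cite{BK04}, in a
tilted form. As in Boutaud and Maillard \cite{BM19}, we estimate them through the Green function of
the killed walk. Theorem B rests on contour integrals, but in Theorems \ref{main} and \ref{gen} we have
no moment of order larger than one, and Biggins' analyticity theorem is not available. We therefore
stay on the real line. We bound the upward fluctuations of $W_{\beta,n}$ on finer and finer grids of
parameters using first moments only, and we fill in the gaps by the convexity of
$\beta\mapsto\log W_{\beta,n}+n\Phi(\beta)$. For Theorem \ref{cplx} we view the killed martingale as a
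martingale with values in a space of functions, an idea which goes back to Joffe, Le Cam and Neveu
\cite{JLN73}.

Section 2 contains the tools that we need. Theorem \ref{gen}(i) is proved in Section 3, Theorems
\ref{main} and \ref{gen}(ii) in Section 4, and Theorem \ref{cplx} and Corollary \ref{bbm} in Section 5.
The random walk estimates are proved in the Appendix.

\section{Preliminaries}

From now on we assume (\ref{bc}) and (\ref{fin}), and we use the parameter $w=1-z$. The letters $a$
and $b$ denote real values of $w$.

\subsection{The many-to-one Lemma}

The variable $S_1$ is centred. It is not constant, because $\E\ee^{S_1}>1$. Let
$\lambda(w):=\E\ee^{wS_1}=\varphi(1-w)$ and
\[
\mathcal D:=\{w\in\mathbb C:\ \Re w\ge0,\ \lambda(\Re w)<\infty,\ |\lambda(w)|\ge1\}.
\]
This set contains every small $a\ge0$. For $w\in\mathcal D$ put
\[
M_n(w):=\frac{\ee^{wS_n}}{\lambda(w)^n},\qquad T_w(u):=\frac{\ee^{-(1-w)V(u)}}{\lambda(w)^{|u|}},\qquad
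W_n(w):=\sum_{|u|=n}T_w(u)=W_{1-w,n}.
\]
Let $\psi(a):=\log\lambda(a)=\Phi(1-a)$. Let $\P_a$ be the law of $(S_i,\nu_i)_{i\ge1}$ which has
density $M_n(a)$ on the first $n$ steps. If $u_i$ is the ancestor of $u$ in generation $i$, induction
on $n$ gives
\begin{equation}\label{m21}
\E\Big(\sum_{|u|=n}T_a(u)F\big((V(u_i),\nu(u_i))_{1\le i\le n}\big)\Big)
=\E_aF\big((S_i,\nu_i)_{1\le i\le n}\big),\qquad F\ge0 .
\end{equation}
In this identity $-\log T_a(u_i)$ corresponds to the random walk $\xi_i:=(1-a)S_i+i\psi(a)$.

\subsection{The tilted renewal functions}

Let $\underline S_n:=\min_{0\le i\le n}S_i$. Let $\mathcal L$ be the set of strict descending ladder
epochs of $(S_n)$, including $0$, and let $\tau_x:=\inf\{n\ge0:S_n<-x\}$. For $w\in\mathcal D$ and
$x\in\mathbb R$ define
\[
h_w(x):=\E\Big(\sum_{n\in\mathcal L}M_n(w)\1_{\{S_n\ge-x\}}\Big),\qquad p(w):=1-\E M_{\tau_0}(w).
\]
For real $a\ge0$, $h_a$ is the renewal function of the strict descending ladder heights under $\P_a$.
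It is thus nondecreasing and subadditive on $[0,\infty)$. Also $h_0(x)\to\infty$, and
$h_0(x)\le C(1+x)$ for $x\ge0$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{harm}
Let $w\in\mathcal D$ and $x\ge0$.

(i) $|h_w(x)|\le h_0(x)$ and $|1-p(w)h_w(x)|\le\ee^{-x\Re w}$. For real $a>0$, $h_a\le1/p(a)$.

(ii) $\E(M_1(w)h_w(x+S_1))=h_w(x)$.

(iii) $p(w)\sim\lambda'(w)/\mu$ as $w\to0$ in $\mathcal D$ with $\Re w>0$.

(iv) If $\sigma^2<\infty$, then $h_0(x)\sim2\mu x/\sigma^2$ as $x\to\infty$.
\end{lemma}

We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants. Set
\[
\kappa(a):=\E(aS_1^2\wedge|S_1|),\qquad \gamma(a):=\frac{\psi(a)}{4a},\qquad
G_a(x,I):=\sum_{n\ge0}\P_a(x+S_n\in I,\ x+\underline S_n\ge0).
\]

\begin{lemma}\label{rw}
There is $a_*\in(0,1/8]$, with $\lambda(4a_*)<\infty$, for which the following hold.

(i) On $(0,2a_*]$ we have $\psi'\asymp\gamma\asymp p\asymp\kappa$, $\ a\psi''(a)\le Cp(a)$ and
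$ca\le p(a)\le C$. Moreover $\psi(b)\le C(b/a)^2\psi(a)$ for $a\le b$.

(ii) For $a\in(0,a_*]$ and $x\ge0$,
\[
h_a(x)\ge(1-Ca(1+x))h_0(x),\qquad h_0(x)\le C(1+ax)h_a(x),\qquad h_0(1/a)\asymp1/p(a).
\]

(iii) For $a\in[0,a_*]$ and $x,y\ge0$, $G_a(x,[y,y+1])\le Ch_a(x\wedge(y+1))$. There is $L\ge1$ such
that $G_0(x,[y,y+L))\ge ch_0(x)$ whenever $y\ge x\ge0$.

(iv) For $a\in[0,a_*]$, $K\ge0$ and any interval $I$ of length $1$,
$\sum_{n\ge0}\P_a(\xi_n\in I,\ \underline S_n\ge-K)\le C(1+K)$.

(v) There is $\theta\in(0,1/4]$ such that, for $a\in(0,a_*]$ and $n\ge1$,
\[
\P_a(\xi_n<\gamma(a)n)\le\ee^{-n\psi(a)/2},\qquad
\P_a\Big(\max_{i\le\theta n}\xi_i>\gamma(a)n/4\Big)\le\ee^{-cn\psi(a)} .
\]
\end{lemma}

\subsection{Martingales above a barrier}\label{sec:barrier}

Fix $K\ge0$. We call a particle \emph{admissible} if it and all its ancestors lie in $[-K,\infty)$.
Let $\Omega_K$ be the event that all particles are admissible. The maximal inequality for $W_n(0)$
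gives $\P(\Omega_K)\ge1-\ee^{-K}$, so it is enough to prove our almost sure statements on $\Omega_K$.
Since $W_n(0)\to0$, we also have $\inf_{|u|=n}V(u)\to\infty$ a.s.

For $w\in\mathcal D$ let
\[
Y_w(u):=T_w(u)\,h_w(V(u)+K)\,\1_{\{u\text{ admissible}\}},\qquad Z_n(w):=\sum_{|u|=n}Y_w(u).
\]
By Lemma \ref{harm}(ii), the sum of $Y_w$ over the children of $u$ has conditional mean $Y_w(u)$.
Thus $Z_n(w)$ is a martingale. By Lemma \ref{harm}(i),
\begin{equation}\label{WZ}
|W_n(w)-p(w)Z_n(w)|\le|\lambda(w)|^{-n}W_n(0)\qquad\text{on }\Omega_K .
\end{equation}
On $\Omega_K$, subadditivity shows that $Z_n(0)$ and $\sum_{|u|=n}h_0(V(u))\ee^{-V(u)}$ differ by at
most $h_0(K)W_n(0)$. Hence $Z_\infty$ exists, and $Z_n(0)\to Z_\infty$ a.s.\ on $\Omega_K$. If
$\sigma^2<\infty$, Lemma \ref{harm}(iv) gives $Z_\infty=2\mu D_\infty/\sigma^2$.

\medskip\noindent{\bf Convention.} The constants $c,C>0$ may change from line to line. They may depend
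on the reproduction law and, from now on, on $K$ and on the number $\delta$ fixed in Section 4. They
never depend on $a$, $w$ or the generation.

\begin{lemma}\label{count}
Let $a\in[0,a_*]$. Suppose that each particle $u$ carries a variable $X_u\ge0$, independent of
$\F_{|u|}$ and distributed as $X$. Then
\[
\E\Big(\sum_{u\text{ admissible}}\big(1\wedge T_a(u)X_u\big)^2\Big)\le C\,\E X ,
\]
where the sum runs over all generations.
\end{lemma}

\begin{proof}
By (\ref{m21}) and Lemma \ref{rw}(iv), the expected number of admissible $u$ with $T_a(u)>t$ is
\[
\sum_{n\ge0}\E_a\big(\ee^{\xi_n};\ \xi_n<-\log t,\ \underline S_n\ge-K\big)
\le C\sum_{i\ge0}t^{-1}\ee^{-i}\le C/t .
\]
So the expected number of admissible $u$ with $T_a(u)X_u>r$ is at most $C\,\E X/r$. Now integrate
against $2r\,dr$ on $(0,1)$.
\end{proof}

\section{Proof of Theorem \ref{gen}(i)}

Lemma \ref{ui} below is also used for $a>0$, under the additional condition
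\begin{equation}\label{aux}
\E\big(\ee^{a_1S_1}(1+\log\nu_1)\big)<\infty\quad\text{for some }a_1>0 .
\end{equation}
We record two elementary inequalities. First, since $p(a)\ge ca$,
\begin{equation}\label{dom}
\ee^{as}/p(a)\le Cs\ee^{as}\le C\ee^{a_1s}\qquad\text{if }0<a\le a_*\wedge(a_1/2)\text{ and }as>1 .
\end{equation}
Second, let $s=\sum_is_i<\infty$ with $s_i\ge0$, let $c_i>0$ satisfy $\sum_ic_i\le1/2$, and let
$F\ge0$ be nondecreasing. The terms with $s_i<c_is$ add up to at most $s/2$, hence
\begin{equation}\label{clu}
sF(s)\le2\sum_is_iF(s_i/c_i).
\end{equation}

\subsection{Uniform integrability}

\begin{lemma}\label{ui}
Assume (\ref{crit}) and (\ref{aux}). For $|u|=m$ and $k\ge1$, let $\Gamma_u$ be the sum of $Y_a$ over
the descendants of $u$ in generation $m+k$. For $0\le a\le a_*\wedge(a_1/2)$,
\[
\E\big((\Gamma_u-1)^+\,|\,\F_m\big)\le\varepsilon(a,V(u)+K)\,Y_a(u),
\]
where $\varepsilon$ does not depend on $m$ or $k$, and $\varepsilon(a,y)\to0$ as
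$(a,y)\to(0,\infty)$. For $a=0$, condition (\ref{aux}) is not needed.
\end{lemma}

\begin{proof}
Let $f(s):=s(s\wedge1)\ge(s-1)^+$. If $A_i\ge0$ are independent, then subadditivity and concavity of
$s\wedge1$ give $\E f(\sum A_i)\le\sum\E f(A_i)+f(\sum\E A_i)$. Let $\Delta_v$ be the sum of $Y_a$ over
the children of $v$. Induction on $k$ yields
\begin{equation}\label{ind}
\E(f(\Gamma_u)\,|\,\F_m)\le\E\Big(\sum_{v\ge u}f(\Delta_v)\,\Big|\,\F_m\Big),
\end{equation}
where $v$ runs over $u$ and its descendants.

Let $v$ be admissible and $y=V(v)+K$. An admissible child $v'$ satisfies
$Y_a(v')\le C\ee^{-3(V(v')+K)/4}$, because $a\le1/8$. Group the admissible children according to the
integer part $i>-y-1$ of their displacement, and apply (\ref{clu}) with $c_i=\ee^{-(y+i)/4}/20$. We get
\[
f(\Delta_v)\le C\sum_{v'}Y_a(v')\big(1\wedge\nu(v')\ee^{-(V(v')+K)/2}\big).
\]
By Lemma \ref{harm}(i) and (\ref{dom}), $M_1(a)h_a(t)\le C(h_0(t)+\ee^{a_1S_1})$. Therefore
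$\E(f(\Delta_v)|\F_{|v|})\le CT_a(v)g(y)$, where
\[
g(y):=\E\Big(\big(h_0(y+S_1)+\ee^{a_1S_1}\big)\big(1\wedge\nu_1\ee^{-(y+S_1)/2}\big);\ y+S_1\ge0\Big).
\]
When $a=0$ the term $\ee^{a_1S_1}$ can be omitted, here and below. Put $g_i:=\sup_{[i,i+1]}g$. By
subadditivity of $h_0$,
\[
\sum_{i\ge0}g_i\le C\,\E\Big((1+\log\nu_1)\big(h_0(\log\nu_1)+\ee^{a_1S_1}\big)\Big)<\infty .
\]
By (\ref{m21}) and Lemma \ref{rw}(iii), the right side of (\ref{ind}) is at most
$\varepsilon(a,V(u)+K)Y_a(u)$ with
\[
\varepsilon(a,y):=C\sum_{i\ge0}g_i\Big(1\wedge\frac{h_0(i+1)}{h_a(y)}\Big).
\]
Finally $h_a(y)\to\infty$ as $(a,y)\to(0,\infty)$, since $h_a$ is nondecreasing and $h_a\to h_0$
pointwise.
\end{proof}

\begin{proof}[Proof that (\ref{crit}) implies $Z_\infty>0$]
Take $K=0$ and $a=0$. With positive probability there is an admissible particle $u$ so high that
$\varepsilon(0,V(u))\le1/2$. Then $\E(\Gamma_u\wedge1|\F_{|u|})\ge Y_0(u)/2$ for every $k$. Letting
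$k\to\infty$ gives $\P(Z_\infty>0)>0$.

Since $|h_0(x+t)-h_0(x)|\le h_0(|t|)$ and $W_n(0)\to0$, the event $\{Z_\infty=0\}$ implies the same
event for the subtree of each particle of the first generation. The probability of such an inherited
event is either $1$ or at most the extinction probability. As $Z_\infty=0$ on extinction, it follows
that $Z_\infty>0$ $\P^*$-a.s.
\end{proof}

\subsection{The degenerate case}

\begin{proof}[Proof that $Z_\infty=0$ when (\ref{crit}) fails]
For $x\ge0$ let $\P_x^+$ have density $h_0(x+S_n)\1_{\{x+\underline S_n\ge0\}}/h_0(x)$ on the first $n$
steps, and write $\zeta_n:=x+S_n$. We claim that
\begin{equation}\label{io}
\P_x^+(\log\nu_n\ge\zeta_n\text{ for infinitely many }n)=1 .
\end{equation}
This suffices. Indeed $W_{|u|}(0)\ge\nu(u)\ee^{-V(u)-1}$, so a.s.\ there is $m$ such that
$\log\nu(u)<V(u)$ for all $u$ with $|u|>m$. For fixed $m$, on this event, $Z_n(0)$ equals the sum of
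$Y_0(u)$ over those $|u|=n$ with $\log\nu(u_i)<V(u_i)+K$ for $m<i\le n$. By (\ref{m21}), that sum has mean
$h_0(K)\P_K^+(\log\nu_i<\zeta_i,\ m<i\le n)$, which tends to $0$. Fatou's lemma gives $Z_n(0)\to0$.

To prove (\ref{io}), take $L$ from Lemma \ref{rw}(iii). For $l\ge0$ put $I_l:=[lL,(l+1)L)$,
$H_l:=h_0((l+1)L)$ and
\[
f_l:=\E\big(h_0(lL+S_1);\ 0\le lL+S_1\le\log\nu_1-L\big)<\infty .
\]
On $\{\zeta_n\in I_l\}$, the conditional probability that $\log\nu_{n+1}\ge\zeta_{n+1}$ is at least
$f_l/H_l$. Let $O_l$ be the time spent by $\zeta$ in $I_l$, and let $A_r:=\sum_{l\le r}f_lO_l/H_l$. By the
conditional Borel--Cantelli lemma, it is enough to show that $A_\infty=\infty$ a.s.

On $\{\log\nu_1\ge2S_1^++8L\}$, at least $(\log\nu_1)/(4L)$ indices $l\ge0$ satisfy
$\frac12\log\nu_1\le lL+S_1\le\log\nu_1-L$. On the complement, $h_0(\log\nu_1)\log\nu_1$ is integrable.
As (\ref{crit}) fails, we obtain $\sum_lf_l=\infty$.

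Lemma \ref{rw}(iii) gives $\E_x^+O_l\le CH_l$ for all $x$, hence $\E_x^+O_l^2\le CH_l^2$ by the Markov
property. It also gives $\E_x^+O_l\ge cH_l$ when $lL\ge x$. Thus
\[
(\E_x^+A_r^2)^{1/2}\le C\sum_{l\le r}f_l,\qquad \E_x^+A_r\ge c\sum_{x/L\le l\le r}f_l .
\]
By the Paley--Zygmund inequality, $\P_x^+(A_\infty=\infty)\ge c$, with $c$ independent of $x$. The
Markov property and L\'evy's zero-one law then show that this probability is $1$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{gen}(ii)}

Fix $\delta\in(0,1/10]$. For each integer $j$ with $2^{2-j}\le a_*$, write
\[
\alpha=\alpha_j:=2^{-j},\qquad J=J_j:=[\alpha/2,4\alpha],\qquad
r_j:=\big\lceil(\alpha/2)^{-\delta}/\psi(\alpha/2)\big\rceil .
\]
By Lemma \ref{rw}(i), on $J$ we have $p\asymp\gamma\asymp p(\alpha)$ and
$\psi\asymp\alpha p(\alpha)$, and $r_j\psi(\alpha)\asymp\alpha^{-\delta}$. Let
\[
\chi_a(y):=\E\big(W_1(a);\ W_1(a)>\ee^y\big).
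\]
The proof rests on three statements. The first identifies $W_n(a)$ at one generation of order $r_j$.

\begin{proposition}\label{early}
Let $A_j\subset J_j$ be deterministic sets with $\#A_j\le C\alpha_j^{-1/5}$. There are deterministic
integers $n_j\in[r_j,2r_j]$ such that, a.s.\ on $\Omega_K$,
\[
\limsup_{j\to\infty}\max_{a\in A_j}\frac{W_{n_j}(a)}{p(a)}\le Z_\infty .
\]
If (\ref{crit}) and (\ref{aux}) hold, then also
$\liminf_{j}\min_{a\in A_j}W_{n_j}(a)/p(a)\ge Z_\infty$ a.s.\ on $\Omega_K$.
\end{proposition}

The second controls the later generations, with no integrability assumption.

\begin{proposition}\label{late}
Let $a\in(0,a_*]$ and let $N\ge a^{-\delta}/\psi(a)$ be an integer. Put $x:=\gamma(a)N$ and
$\epsilon:=p(a)x^{-1/10}$. Outside an event of probability at most $Cx^{-4/5}$, we have on $\Omega_K$,
for all $n\ge m\ge N$,
\begin{equation}\label{lateeq}
-\epsilon-\sum_{i=m}^{n-1}\chi_a\big(\gamma(a)i/2\big)W_i(a)\ \le\ W_n(a)-W_m(a)\ \le\ \epsilon .
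\end{equation}
\end{proposition}

The third bounds the loss on the left side of (\ref{lateeq}).

\begin{lemma}\label{loss}
Under (\ref{crit}) and (\ref{aux}),
$\Sigma_j:=\sum_{i\ge r_j}\sup_{a\in J_j}\chi_a(\gamma(a)i/2)$ tends to $0$ as $j\to\infty$.
\end{lemma}

In Step A) we deduce the theorems from these statements. Proposition \ref{early} is proved in
Step B), and the other two in Step C).

\subsection{Step A): from grids to all parameters}

For $k\ge0$ set
\[
x_k:=2^k\alpha^{-1-\delta},\qquad \ell_k:=\tfrac18(\alpha/x_k)^{1/2}\le\alpha/8 .
\]
Let $A_{j,k}$ be a regular grid of $J$ which contains both endpoints and has mesh at most
$\ell_kx_k^{-1/10}$, with
\[
\#A_{j,k}\le C(\alpha x_k)^{1/2}x_k^{1/10}\le Cx_k^{3/5}.
\]
The first bound gives $\#A_{j,0}\le C\alpha^{-1/5}$. Take $n_j$ from Proposition \ref{early} with
$A_j=A_{j,0}$, and put $N_k:=2^kn_j$. For $a\in J$ we have $N_k\ge a^{-\delta}/\psi(a)$ and
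$\gamma(a)N_k\asymp x_k$.

Call $(j,k)$ \emph{good} if (\ref{lateeq}) holds with $N=N_k$ for every $a\in A_{j,k}$. The probability
that $\Omega_K$ occurs and $(j,k)$ is not good is at most $Cx_k^{-1/5}$, which is summable in $(j,k)$.
So, a.s.\ on $\Omega_K$, all but finitely many pairs are good. We work on this event.

\medskip\noindent{\it Boundedness.} Almost surely every $W_n$ is smooth on $(0,4a_*)$. It is either
identically zero, or positive with $\log W_n+n\psi$ convex. In the latter case, Lemma \ref{rw}(i) gives
\begin{equation}\label{semi}
(\log W_n)''\ge-n\psi''\ge-C\ell_k^{-2}\qquad\text{on }J,\text{ for }n\le N_{k+1}.
\end{equation}
Consequently $\sup_JW_n\le\exp(Cx_k^{-1/5})\max_{A_{j,k}}W_n$ for these $n$. Let
\[
B_k:=\sup\{W_n(a):a\in J,\ N_k\le n\le N_{k+1}\},\qquad B_{-1}:=\max_{A_{j,0}}W_{N_0},\qquad
B:=\sup_{k\ge0}B_k .
\]
If $(j,k)$ is good, the upper bound in (\ref{lateeq}) yields
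\[
B_k\le\exp(Cx_k^{-1/5})\big(B_{k-1}+Cp(\alpha)x_k^{-1/10}\big).
\]
Hence $B<\infty$ for every $j$. For large $j$ all the pairs $(j,k)$ are good, and Proposition
\ref{early} gives
\begin{equation}\label{B}
B\le C(1+Z_\infty)\,p(\alpha).
\end{equation}

\noindent{\it Interpolation.} Let $N_k\le n\le N_{k+1}$. By (\ref{semi}), $W_n''\ge-CB\ell_k^{-2}$ on
$J$. If $a\pm\ell_k\in J$, Taylor's formula gives
$B\ge W_n(a\pm\ell_k)\ge\pm\ell_kW_n'(a)-CB$, so $|W_n'(a)|\le CB/\ell_k$. Thus, if
$a\in[\alpha,2\alpha]$ and $a'$ is a nearest point of $A_{j,k}$,
\begin{equation}\label{lip}
|W_n(a)-W_n(a')|\le CBx_k^{-1/10}.
\end{equation}
Suppose that $(j,k')$ is good for all $k'\ge k$. In each block $[N_{k'},N_{k'+1}]$ we combine
(\ref{lateeq}) and (\ref{lip}), and then we sum over the blocks. For all $a\in[\alpha,2\alpha]$ and
$n\ge m\ge N_k$ this gives
\begin{equation}\label{chain}
-C(B+p(\alpha))x_k^{-1/10}-B\Sigma_j\le W_n(a)-W_m(a)\le C(B+p(\alpha))x_k^{-1/10}.
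\end{equation}
The lower bound will only be used when $\Sigma_j$ is finite.

\medskip\noindent{\it Conclusion.} Fix $j$ and let $k\to\infty$ in the upper bound of (\ref{chain}). We
get $\limsup_nW_n(a)\le\liminf_mW_m(a)<\infty$ for all $a\in[\alpha,2\alpha]$. This is the simultaneous
convergence stated in both theorems.

Now take $k=0$, $m=N_0$, and let $j\to\infty$. In (\ref{lip}) we have $|a-a'|=o(\alpha)$. Since
$\psi''/\psi'\le C/\alpha$ on $J$, Lemma \ref{harm}(iii) shows that $p(a')/p(a)\to1$ uniformly. Also
$N_0\le a^{-2\delta}/\psi(a)$ for large $j$. From (\ref{B}), (\ref{lip}), (\ref{chain}) and Proposition
\ref{early} we obtain
\begin{equation}\label{up}
\limsup_{a\downarrow0}\ \sup_{n\ge a^{-2\delta}/\psi(a)}\frac{W_n(a)}{p(a)}\le Z_\infty\qquad\text{a.s.}
\end{equation}
If (\ref{crit}) and (\ref{aux}) hold, Lemma \ref{loss} gives the matching lower bound, so that
\begin{equation}\label{both}
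\lim_{a\downarrow0}\ \sup_{n\ge a^{-2\delta}/\psi(a)}\Big|\frac{W_n(a)}{p(a)}-Z_\infty\Big|=0
\qquad\text{a.s.}
\end{equation}
If (\ref{crit}) fails, then $Z_\infty=0$, and (\ref{both}) follows from (\ref{up}) alone.

\begin{proof}[Proof of Theorem \ref{main}]
Here $h_0(x)\asymp1+x$, so (\ref{crit}) reads $\E(\log^2\nu_1)<\infty$. By the Cauchy--Schwarz
inequality it implies (\ref{aux}) with $a_1=2a_*$. Thus (\ref{both}) holds in all cases, for
arbitrarily small $\delta$. It remains to use $\psi(a)\sim\sigma^2a^2/2$, $p(a)\sim\sigma^2a/\mu$ and
$Z_\infty=2\mu D_\infty/\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(ii)]
We have $p(a)\sim|\Phi'(1-a)|/\mu$. So we only need to check that (\ref{crit}), together with
(\ref{llogl}) at some $\beta=1-a_0<1$, implies (\ref{aux}). For $|u|=1$ we have
$W_{\beta,1}\ge c\,\nu(u)\ee^{-\beta V(u)}$, hence
$\log\nu(u)\le\log_+W_{\beta,1}+C(1+|V(u)|)$. Multiply by
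$\ee^{-(1-a_0/2)V(u)}\1_{\{V(u)\ge0\}}\le\ee^{-\beta V(u)}$, sum over $u$ and take expectations. This
gives $\E(\ee^{a_0S_1/2}\log\nu_1;\,S_1\ge0)<\infty$. The part $S_1<0$ is finite by (\ref{crit}).
\end{proof}

\subsection{Step B): proof of Proposition \ref{early}}

Only large $j$ matter. Let $s_j:=\lceil\alpha^{1/2}/\psi(\alpha)\rceil$. Then $s_j\to\infty$,
$2s_j\le r_j$, and $s_jp(a)\ge c\alpha^{-1/2}$ on $J$.

For any particle $u$, let $\Gamma_u(a)$ be the sum of $Y_a$ over its descendants in generation
$|u|+r_j$. It vanishes unless $u$ is admissible. Since $h_a\le1/p(a)$, it is at most $T_a(u)X_u/p(a)$,
where $X_u$ is the copy of $W_{r_j}(a)$ attached to the subtree of $u$. By Lemma \ref{count},
\[
\sum_{m\ge0}\ \sum_{a\in A_j}\E\Big(\sum_{|u|=m}(\Gamma_u(a)\wedge1)^2\Big)\le C\alpha^{-1/5}/p(\alpha).
\]
We can therefore choose $m=m_j\in[s_j,2s_j)$ such that
\begin{equation}\label{pigeon}
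\sum_{a\in A_j}\E\Big(\sum_{|u|=m}(\Gamma_u(a)\wedge1)^2\Big)\le C\alpha^{3/10}.
\end{equation}
Set $n_j:=m+r_j$, so that $Z_{n_j}(a)=\sum_{|u|=m}\Gamma_u(a)$.

By (\ref{pigeon}), the probability that one of these $\Gamma_u(a)$, $a\in A_j$, exceeds $1$ is at most
$C\alpha^{3/10}$. Given $\F_m$, the variables $\Gamma_u(a)\wedge1$ are independent, with means
$Y_a(u)-\E((\Gamma_u(a)-1)^+|\F_m)$. By (\ref{pigeon}) and Chebyshev's inequality, outside an event of
probability $C\alpha^{1/10}$,
\begin{equation}\label{lln}
\max_{a\in A_j}\Big|Z_{n_j}(a)-Z_m(a)+\sum_{|u|=m}\E\big((\Gamma_u(a)-1)^+|\F_m\big)\Big|\le\alpha^{1/10}.
\end{equation}
By the Borel--Cantelli lemma, (\ref{lln}) holds a.s.\ for all large $j$.

Next we compare $Z_m(a)$ with $Z_m(0)$. Let $b:=\alpha^{3/4}$. By Lemma \ref{rw}(i),
$m\psi(a)\le C\alpha^{1/2}$ on $J$, and $m\psi(b)\le C$. Let $|u|=m$ and $t:=V(u)^+$. The first two
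inequalities of Lemma \ref{rw}(ii) give, for $a\in J$,
\begin{align*}
|Y_a(u)-Y_0(u)|&\le C\big(\alpha^{1/2}+\alpha t\ee^{4\alpha t}\big)Y_0(u)\\
&\le C\big(\alpha^{1/2}+\alpha t\ee^{4\alpha t}\big)(1+bt)\ee^{-bt}\,Y_b(u)\le C\alpha^{1/4}Y_b(u).
\end{align*}
Hence $\E\sup_{a\in J}|Z_m(a)-Z_m(0)|\le C\alpha^{1/4}$, which is summable in $j$. So
$Z_{m_j}(a)\to Z_\infty$ uniformly in $a\in J_j$, a.s.\ on $\Omega_K$.

The sum over $u$ in (\ref{lln}) is nonnegative. Under (\ref{crit}) and (\ref{aux}) it is $o(Z_m(a))$
uniformly in $a$, by Lemma \ref{ui} and because $\inf_{|u|=m}V(u)\to\infty$. This proves both assertions
with $Z_{n_j}(a)$ in place of $W_{n_j}(a)/p(a)$. By (\ref{WZ}), these two quantities differ on $\Omega_K$
by at most $C\alpha^{-1}\exp(-c\alpha^{-\delta})W_{n_j}(0)$, which tends to $0$. \qed

\subsection{Step C): proof of Proposition \ref{late} and Lemma \ref{loss}}

\begin{proof}[Proof of Proposition \ref{late}]
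We drop $a$ from the notation, and we may assume that $x$ is large. Since $x=N\psi/(4a)$ and
$N\psi\ge a^{-\delta}$, we have $1/a\le4x$ and $N\psi\ge cx^{\delta/(1+\delta)}$. So $1/\psi$, $1/\gamma$
and $1/\epsilon$ are bounded by fixed powers of $x$. Call a quantity \emph{negligible} if it is
$O(x^{-r})$ for every $r$, uniformly in $a$ and $N$. For example, $\ee^{-cN\psi}$ is negligible.

Let $X(u)$ be the copy of $W_1$ attached to the children of $u$. Thus
$W_{i+1}-W_i=\sum_{|u|=i}T(u)(X(u)-1)$. We distinguish two cases. Large families are either rare
enough to be truncated, or so frequent that the martingale is already very small at time $N$.

\medskip\noindent{\it Case 1: $\chi(x/2)\le x^{1/10}/N$.} Let $\mathcal U$ be the set of admissible $u$
with $|u|\ge N$ and $T(u)\le\ee^{-\gamma|u|}$. By (\ref{m21}) and Lemma \ref{rw}(v), the sum of
$T(u)|X(u)-1|$ over the $u$ with $|u|\ge N$ and $T(u)>\ee^{-\gamma|u|}$ has mean at most
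$2\sum_{i\ge N}\ee^{-i\psi/2}$. This sum is therefore at most $\epsilon/2$, except with negligible
probability.

Put $\eta_u:=T(u)X(u)$. We split according to whether $X(u)\le\ee^{x/2}$ or not, and we apply Lemma
\ref{count} to the second part:
\[
\E\Big(\sum_{u\in\mathcal U}(1\wedge\eta_u/\epsilon)^2\Big)
\le\frac{\ee^{x/2}}{\epsilon^2}\sum_{i\ge N}\ee^{-\gamma i}+\frac{C\chi(x/2)}{\epsilon}\le Cx^{-4/5}.
\]
Here the first term is negligible, and for the second we used $Np\ge cx$. By Markov's inequality and
Doob's $L^2$ inequality, the following two properties hold outside an event of probability $Cx^{-4/5}$.
First, $\eta_u\le\epsilon$ for all $u\in\mathcal U$. Second, the martingale
\[
\mathcal M_n:=\sum_{u\in\mathcal U,\,|u|<n}\Big(\eta_u\1_{\{\eta_u\le\epsilon\}}
-\E\big(\eta_u\1_{\{\eta_u\le\epsilon\}}|\F_{|u|}\big)\Big)
\]
satisfies $\sup_n|\mathcal M_n|\le\epsilon/4$. Then, on $\Omega_K$,
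\[
\Big|W_n-W_m+\sum_{u\in\mathcal U,\ m\le|u|<n}\E\big(\eta_u\1_{\{\eta_u>\epsilon\}}|\F_{|u|}\big)\Big|
\le\epsilon .
\]
For $u\in\mathcal U$ we have $\epsilon/T(u)\ge\ee^{\gamma|u|/2}$, as $x$ is large. So each conditional
expectation in the last display lies in $[0,T(u)\chi(\gamma|u|/2)]$, and (\ref{lateeq}) follows.

\medskip\noindent{\it Case 2: $\chi(x/2)>x^{1/10}/N$.} We show that $\sup_{n\ge N}W_n\le\epsilon$ except
with negligible probability, which implies (\ref{lateeq}). Let $k:=\lceil\theta N\rceil$, with $\theta$
as in Lemma \ref{rw}(v). For $n\ge k$, let $W_n'$ be the sum of $T(v)$ over the $|v|=n$ such that
$X(v_i)\le\ee^{x/2}$ for all $i<k$. Let $W_n''$ be the sum of $T(v)$ over the $|v|=n$ such that
$T(v_i)<\ee^{-x/4}$ for some $i<k$. These are nonnegative martingales for $n\ge k$, with means
\[
(1-\chi(x/2))^k\le\exp(-\theta x^{1/10})\qquad\text{and}\qquad
\P_a\Big(\max_{i<k}\xi_i>x/4\Big)\le\ee^{-cN\psi}.
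\]
By the maximal inequality, both stay below $\epsilon/2$ except with negligible probability. A particle
counted in neither sum has an ancestor $u$ with $T(u)X(u)>\ee^{x/4}$. This forces
$\sup_iW_i>\ee^{x/4}$, which has probability at most $\ee^{-x/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loss}]
Let $y\ge40$. We apply (\ref{clu}) to $W_1(a)$, grouping the children according to the integer part $i$
of their position, with $c_i=\ee^{-|i|/4}/20$ and $F=\1_{(\ee^y,\infty)}$. If $V(u)\ge-y/2$ and $u$ is
in group $i$, then $s_i/c_i\le20\,\nu(u)\ee^{5(y/2+1)/4}$. This can exceed $\ee^y$ only if
$\log\nu(u)>y/4$. Hence
\[
\chi_a(y)\le2\P_a(S_1<-y/2)+2\P_a(\log\nu_1>y/4)\le2\ee^{-ay/2}+2\E\big(\ee^{aS_1^+};\log\nu_1>y/4\big).
\]
On $J$ we have $\gamma(a)i/2\ge y_i:=cp(\alpha)i$, and $y_{r_j}\ge c\alpha^{-1-\delta}$. Summing over
$i\ge r_j$ gives, for large $j$,
\[
\Sigma_j\le\frac{C\exp(-c\alpha^{-\delta})}{\alpha p(\alpha)}
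+C\,\E\Big(\frac{\ee^{4\alpha S_1^+}}{p(\alpha)}\log\nu_1;\ \log\nu_1>1/\alpha\Big).
\]
The first term tends to $0$. By (\ref{dom}) and Lemma \ref{rw}(ii),
$\ee^{4\alpha S_1^+}/p(\alpha)\le C(h_0(1/\alpha)+\ee^{a_1S_1})$. So the second integrand is dominated by
$C(h_0(\log\nu_1)+\ee^{a_1S_1})\log\nu_1$, and its expectation tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{cplx} and Corollary \ref{bbm}}

We use two known results. The first is a ballot estimate (see \cite{AS14}): for a centred walk with
finite positive variance,
\begin{equation}\label{ballot}
\P(\underline S_n\ge-x,\ S_n\le y-x)\le C(1+x)(1+y)^2(1+n)^{-3/2},\qquad x,y\ge0,\ n\ge0 .
\end{equation}
The second is the martingale inequality in uniformly smooth spaces \cite{Pis75}: if
$1<q\le2\le r<\infty$ and $(d_i)$ are $\ell^r$-valued martingale differences, then
\begin{equation}\label{type}
\E\Big\|\sum_id_i\Big\|_r^q\le C_{q,r}\sum_i\E\|d_i\|_r^q .
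\end{equation}

\begin{proof}[Proof of Theorem \ref{cplx}]
Let $\mathcal K$ be a compact subset of $\{w:1-w\in\Lambda\}\subset\mathcal D$, and let
$a':=\max_{\mathcal K}\Re w<1-\beta_0$. Constants may now depend on $\mathcal K$. For
$f:\mathcal K\to\mathbb C$ put
\[
\|f\|:=\sup_w|f(w)|+\sup_{w\ne w'}\frac{|f(w)-f(w')|}{|w-w'|^{1/5}} .
\]
This norm is submultiplicative. We shall prove that $Z_n(\cdot)$ converges uniformly on $\mathcal K$.

\medskip\noindent{\it The increments.} On $\mathcal K$ the function $1/\lambda$ is Lipschitz and bounded
by $1$. So $|\lambda(w)^{-n}-\lambda(w')^{-n}|\le2\wedge Cn|w-w'|$, and
$\|\lambda^{-n}\|\le C(1+n)^{1/5}$. For real $s$, the function $w\mapsto\ee^{ws}$ has norm at most
$C(1+|s|)\ee^{a's^+}$. By time reversal and (\ref{ballot}) applied to $-S$,
\[
\P(n\in\mathcal L,\ S_n\ge-x)\le C(1+x)^2(1+n)^{-3/2}.
\]
The series defining $h_w(x)$ therefore gives $\|h_\cdot(x)\|\le C(1+x)^3$. Since $1-a'>\beta_0$, it
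follows that
\[
\|Y_\cdot(u)\|\le C(1+|u|)^{1/5}\ee^{-\beta_0V(u)}\1_{\{u\text{ admissible}\}} .
\]
Let $d_u:=\sum_vY_\cdot(v)-Y_\cdot(u)$, where $v$ runs over the children of $u$. Then
$Z_{n+1}-Z_n=\sum_{|u|=n}d_u$, and this series converges absolutely in the norm $\|\cdot\|$. Given
$\F_n$, its terms are independent and centred. By (\ref{mom}), (\ref{m21}), (\ref{ballot}) and the
inequality $q\beta_0>1$,
\begin{equation}\label{sumq}
\E\Big(\sum_u\|d_u\|^q\Big)\le C\sum_{n\ge0}(1+n)^{2/5}\,
\E\big(\ee^{-(q\beta_0-1)S_n};\ \underline S_n\ge-K\big)\le C\sum_{n\ge0}(1+n)^{-11/10}<\infty .
\end{equation}

\noindent{\it Uniform convergence.} For $k\ge0$ choose a $2^{-k}$-dense set $P_k\subset\mathcal K$ with
$\#P_k\le C4^k$. For $k\ge1$ and $w\in P_k$, let $\pi_kw$ be a nearest point of $P_{k-1}$. Define a
linear map by
\[
\iota f:=\Big((f(w))_{w\in P_0},\ \big(2^{k/10}(f(w)-f(\pi_kw))\big)_{k\ge1,\,w\in P_k}\Big).
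\]
Take $r=30$. Since $\sum_k4^k2^{-kr/10}<\infty$, we have $\|\iota f\|_r\le C\|f\|$. For continuous $f$,
telescoping along the maps $\pi_k$ gives $\sup_{\mathcal K}|f|\le C\|\iota f\|_r$.

We apply (\ref{type}) first within each generation and then across generations. With Doob's inequality,
this yields
\[
\E\Big(\sup_{n\ge m}\ \sup_{\mathcal K}|Z_n-Z_m|^q\Big)\le C\,\E\Big(\sum_{|u|\ge m}\|d_u\|^q\Big).
\]
The right side tends to $0$ as $m\to\infty$, by (\ref{sumq}). So $Z_n$ converges a.s., uniformly on
$\mathcal K$, to a continuous function $\widehat Z$.

\medskip\noindent{\it Conclusion.} We have $|p|\le2$ and $|\lambda|\ge1$ on $\mathcal K$. By (\ref{WZ}),
a.s.\ on $\Omega_K$, the continuous functions $W_n(\cdot)$ converge uniformly on $\mathcal K$ to
$p\widehat Z$. Countably many sets $\mathcal K$ suffice, so the first assertion is proved.

Now let $\mathcal K$ be the intersection of $\mathcal D$ with a small closed disc centred at $0$. Its
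points other than $0$ have positive real part, because $|\lambda(\mathrm it)|<1$ for small real $t\ne0$.
As $w\to0$ in $\mathcal K$, we have $p(w)\sim\sigma^2w/\mu$ by Lemma \ref{harm}(iii), and
$\widehat Z(w)\to\widehat Z(0)=2\mu D_\infty/\sigma^2$ on $\Omega_K$. Hence $W_{1-w}/w\to2D_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bbm}]
At integer times the process is a branching random walk which satisfies (\ref{bc}). It satisfies
(\ref{mom}) with $q=2$ and any $\beta_0\in(1/2,1)$, since the offspring number has a finite second
moment. As $\varphi(z)=\ee^{(1-z)^2/2}$, the sets $\Lambda$ exhaust
$\{1/2<\Re z\le1,\ |\Im z|\le1-\Re z\}$. Theorem \ref{cplx} gives the limit at $1$, and the continuity
on $\mathcal P\cap\{\Re z>1/2\}$.

Reflecting the Brownian displacements, while keeping the drift, exchanges $W_{z,n}$ and $W_{-z,n}$. This
settles $\mathcal P\cap\{\Re z<-1/2\}$. The remaining points are interior to $\mathcal P$, and Biggins
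\cite[Theorem 6]{Big92} proved almost sure locally uniform convergence in the interior.
\end{proof}

\section{Appendix}

For a random walk, let $U^+$ be the renewal measure of the weak ascending ladder heights. Let $U^-$ be
that of the absolute values of the strict descending ladder heights. We recall some classical facts
\cite[Chapter XII]{Fel71}. Splitting the path at its first minimum and reversing time gives
\begin{equation}\label{green}
\sum_{n\ge0}\P(x+S_n\in I,\ x+\underline S_n\ge0)=\int_{[0,x]}U^+(I-x+t)\,U^-(dt).
\end{equation}
Each of $U^\pm$ gives an interval of length $t$ at most the mass that it gives to $[0,t]$. This mass is
at most $C(1+t)$ if $\P(S_1>c)\ge c$ and $\P(S_1<-c)\ge c$, with $C$ depending only on $c$.

Let $\tau^+:=\inf\{n\ge1:S_n\ge0\}$. By time reversal, $(n,S_n)$ on $\{n\in\mathcal L\}$ has the same law
as on $\{n<\tau^+\}$. For our walk, this gives
\begin{equation}\label{tail}
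\P(S_{\tau^+}>t)=\int\P(S_1>t+s)\,U^-(ds).
\end{equation}
Hence $\E S_{\tau^+}=\mu$, and $\P(S_{\tau^+}>t)\le C\ee^{-bt}$ whenever $b>0$ and $\lambda(b)<\infty$.

\begin{proof}[Proof of Lemma \ref{harm}]
(i) The ladder epochs $0=t_0<t_1<\cdots$ are finite and $|M_{t_k}(w)|\le1$, so $|h_w|\le h_0$. The time
$\tau_x$ is the first $t_k$ with $S_{t_k}<-x$. By the strong Markov property,
\[
f(x):=p(w)h_w(x)=\E\sum_{k\ge0}\big(M_{t_k}(w)-M_{t_{k+1}}(w)\big)\1_{\{S_{t_k}\ge-x\}}
=1-\E M_{\tau_x}(w).
\]
Now $|M_{\tau_x}(w)|\le\ee^{-x\Re w}$, and $M_{\tau_x}(a)>0$ for real $a$.

(ii) The formula for $f$ also holds for $x<0$. The Markov property and $\E M_1(w)=1$ then give
$\E(M_1(w)f(x+S_1))=f(x)$ for $x\ge0$. If $\Re w>0$, then $|\E M_{\tau_0}(w)|<1$, and we can divide by
$p(w)$. The case $w=0$ follows by letting $w=a\downarrow0$. If $\Re w=0$, then $|\lambda(w)|\ge1$ forces
$M_n(w)=1$ a.s., so $h_w=h_0$.

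(iii) Integrating the identity for $f$ over $x\in[0,A]$ gives
\[
\E\Big(M_1(w)\int_A^{A+S_1}f\Big)=\E\Big(M_1(w)\int_0^{S_1^+}f\Big).
\]
The function $f$ is bounded and tends to $1$ at $+\infty$. Letting $A\to\infty$, we obtain
\[
\frac{\lambda'(w)}{\lambda(w)}=p(w)\,\E\Big(M_1(w)\int_0^{S_1^+}h_w(x)\,dx\Big).
\]
The last expectation tends to $\mu$ as $w\to0$, by dominated convergence.

(iv) The product of the means of the weak ascending and strict descending ladder heights is
$-\sigma^2/2$ \cite[Section XVIII.5]{Fel71}. The first mean is $\mu$. Now apply the elementary renewal
theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rw}]
We take $a_*$ small. Then, for $a\le a_*$, each of $S_1$ and $\xi_1$ is larger than $c$ with
$\P_a$-probability at least $c$, and smaller than $-c$ with $\P_a$-probability at least $c$.

(i) The function $\kappa$ is nondecreasing and bounded, and $\kappa(a)/a$ is nonincreasing. In
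particular $\kappa(a)\ge ca$. Write $\lambda'(a)=\E(S_1(\ee^{aS_1}-1))$. On $\{S_1<0\}$ the integrand is
comparable to $aS_1^2\wedge|S_1|$. On $\{S_1\ge0\}$ it lies between $aS_1^2$ and $aS_1^2\ee^{aS_1}$. So
$\psi'\asymp\kappa$, and $\psi(a)\asymp a\kappa(a)$ by integration. Next,
\[
\psi''(a)\le\E(S_1^2\ee^{aS_1})\le C+\E(S_1^2\wedge|S_1|/a)\le C\kappa(a)/a .
\]
Finally $p\asymp\psi'$ by Lemma \ref{harm}(iii). The other claims follow from the properties of $\kappa$.

(ii) Let $\mathbf e\ge1$ be an independent time with $\P(\mathbf e>n)=\ee^{-n\psi(a)}$. By time reversal,
\[
\ee^{ax}h_a(x)\ge\E\sum_{n<\tau^+\wedge\mathbf e}\1_{\{S_n\ge-x\}}
=h_0(x)-\E\sum_{\mathbf e\le n<\tau^+}\1_{\{S_n\ge-x\}} .
\]
Start the walk at any negative point and split its path at the last maximum. We see that the expected
number of visits to $[-x,0)$ before it enters $[0,\infty)$ is at most
$U^+([0,x])h_0(x)\le C(1+x)h_0(x)$. Moreover $\E M_{\tau^+}(a)=\P_a(\tau^+<\infty)=1$, so by (\ref{tail}),
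\[
\P(\mathbf e<\tau^+)\le1-\E\ee^{-\psi(a)\tau^+}
=\E\big((\ee^{aS_{\tau^+}}-1)\ee^{-\psi(a)\tau^+}\big)\le Ca .
\]
This proves the first inequality. It implies that $h_a\ge h_0/2$ on $[0,c/a]$. The second inequality
follows, because $h_0$ is subadditive and $h_a$ is nondecreasing. Finally, Lemma \ref{harm}(i) gives
$1-\ee^{-1}\le p(a)h_a(1/a)\le1$, and $h_a(1/a)\asymp h_0(1/a)$.

(iii) Apply (\ref{green}) under $\P_a$ with $I=[y,y+1]$. The integrand is bounded, and it vanishes unless
$t\ge x-y-1$. This gives the upper bound. Since $\mu<\infty$, Blackwell's renewal theorem provides $L$
such that $\inf_{s\ge0}U^+([s,s+L))>0$ under $\P$. This gives the lower bound.

(iv) If $\underline S_n\ge-K$, then $\min_{i\le n}\xi_i\ge-K$. Apply (\ref{green}) to the walk $\xi$ under
$\P_a$, with $x=K$.

(v) On $\{\xi_n<\gamma(a)n\}$ we have $S_n<2\gamma(a)n$, so $M_n(a)\le\ee^{-n\psi(a)/2}$. This is the
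first bound. If $i\le n/4$ and $\xi_i>\gamma(a)n/4$, then $S_i>\gamma(a)n/8$. Under $\P_a$, $\ee^{aS_i}$ is
a submartingale with mean at most $\ee^{i\psi(2a)}\le\ee^{Ci\psi(a)}$. By the maximal inequality, the
second probability is at most $\exp((C\theta-1/32)n\psi(a))$. It remains to choose $\theta$ small.
\end{proof}

\noindent{\bf An example in which (\ref{geneq}) fails.} Consider the following reproduction law, in which
$k$ ranges over the integers $k\ge2$. With probability $b_1\ee^{-k}/(k^2\log^2k)$ there is one child, at
$-k$. With probability $b_2/(k\lceil\ee^k\rceil\log^3k)$ there are $\lceil\ee^k\rceil$ children, all at
$\log k$. Otherwise there is no child. Then
\[
\P(S_1=-k,\ \nu_1=1)=\frac{b_1}{k^2\log^2k},\qquad
\P(S_1=\log k,\ \nu_1=\lceil\ee^k\rceil)=\frac{b_2}{k^2\log^3k}.
\]
Choose $b_1,b_2>0$ so that this is a probability law with $\E S_1=0$. The reproduction probabilities are
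smaller term by term, so the model is well defined. It satisfies (\ref{bc}), and $\Phi(0)<\infty$.

For small $a$ we have $\kappa(a)\ge c/\log(1/a)$. So $h_0(x)\le C\log x$ for large $x$, by Lemma
\ref{rw}. Thus (\ref{crit}) holds, and $Z_\infty>0$ $\P^*$-a.s. On the other hand, for $\beta\in(0,1)$ the
expectation in (\ref{llogl}) is at least a positive multiple of the tail of the divergent series
$\sum_kk^{-\beta}/\log^3k$. Hence $W_\beta=0$ a.s.

\end{document}
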